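\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\demph}{\textbf}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cconv}{\overline{conv}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Magnitude homology equivalence in curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
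Do\~na Mateo and Leinster proved that nonempty closed subsets of $\R^N$ are
magnitude homology equivalent exactly when their cores are isometric. We
define the core without reference to an ambient space, and extend their
theorem to complete subsets of arbitrary $\CAT(0)$ spaces and of balls of
radius less than $\pi/2$ in $\CAT(1)$ spaces. The bound $\pi/2$ is sharp.
For compact sets, the maps need only be surjective in homology. The proof
rests on new retraction theorems for nonconvex sets. We also show that for a
class of proper spaces including all closed subsets of complete Riemannian
manifolds, each equivalence class has a unique minimal member.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude homology assigns to a metric space $X$ an abelian group
$H_{n,\ell}(X)$ for each degree $n \geq 0$ and length $\ell \geq 0$. It was
defined for graphs by Hepworth and Willerton~\cite{HW}, and for metric spaces
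and other enriched categories by Leinster and Shulman~\cite{LS}. It responds
to two features of a space: gaps in its geodesics, and the failure of its
geodesics to be unique.

Each feature has been studied in isolation. Kaneta and Yoshinaga~\cite{KY}
found a basis for the homology of a class of spaces in which only gaps occur.
For geodesic spaces, which have no gaps, Asao~\cite{Asao} showed that an
upper curvature bound makes the positive-degree homology vanish at small
lengths, and Gomi~\cite{Gomi} computed all the groups under a non-branching
hypothesis.

Do\~na Mateo and Leinster~\cite{DL} turned from computation to
classification. They call $X$ and $Y$ \emph{magnitude homology equivalent} if
there are $1$-Lipschitz maps $X \rightleftarrows Y$ that are inverse to each
other on homology in all positive degrees. The endpoints of the gaps in $X$
make up its \emph{inner boundary} $\rho X$, and for $X \sub \R^N$ they define
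the \emph{core} of $X$ to be $X \cap \cconv(\rho X)$. Their main theorem
(Theorem~9.1 of~\cite{DL}) says that nonempty closed subsets of Euclidean
spaces are equivalent if and only if their cores are isometric. We know of no
earlier classification beyond the Euclidean case.

How much of this depends on Euclidean geometry? The proof in~\cite{DL} goes
through a refinement of Carath\'eodory's theorem, and so uses both flatness
and finite dimension. Even the statement is false in general $\CAT(0)$
spaces, because convex hulls taken in the ambient space can be too large
(Example~\ref{eg:cone}).

The remedy is to take the hull inside $X$. We define $\core(X)$ to be the
smallest closed subset of $X$ that contains $\rho X$ and contains every point
of $X$ lying between two of its points. For closed Euclidean sets, this
agrees with the old definition (Corollary~\ref{cor:hilbert}).

Our main theorem (Theorem~\ref{thm:main}) is that with this definition, the
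whole of Theorem~9.1 of~\cite{DL} holds for nonempty complete subsets of
$\CAT(0)$ spaces, and for nonempty complete subsets of balls of radius less
than $\pi/(2\sqrt{\kappa})$ in $\CAT(\kappa)$ spaces. No compactness or
dimension hypothesis is needed, and the two sets may lie in unrelated spaces.
So the theorem covers closed subsets of Hilbert spaces, hyperbolic spaces and
Euclidean buildings, compact subsets of open hemispheres, and small closed
subsets of any Riemannian manifold.

The theorem also contains a criterion that is new already in $\R^N$. When one
of the inner boundaries is totally bounded, the two spaces are equivalent as
soon as each admits a map to the other that is \emph{surjective} on homology
in a single positive degree.

These hypotheses are close to optimal. The radius bound cannot be raised.
Among strictly convex Banach spaces of dimension at least three, the core
classifies closed subsets only in Hilbert spaces. Something survives
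nevertheless: every nonempty closed subset of a complete Riemannian manifold,
or of a finite-dimensional strictly convex normed space, has a \emph{minimal
retract} whose isometry type is a complete invariant
(Theorem~\ref{thm:minimal}). This invariant is less explicit than the core.

The homological input to the main theorem comes from~\cite{KY}
and~\cite{DL}. Our work lies in retracting a space onto its core. For
\emph{convex} subsets of a complete $\CAT(0)$ space, such retractions are
classical (Proposition~II.2.4 of~\cite{BH}), and for small convex subsets of
$\CAT(1)$ spaces they were constructed by Lytchak and Petrunin~\cite{LP}. But
a core is usually not convex in the ambient space, and may be totally
disconnected.

Sections~\ref{sec:curv} and~\ref{sec:core} set up the spaces and their cores.
We construct the retraction in nonpositive curvature in
Section~\ref{sec:proj}, and in positive curvature in Section~\ref{sec:pos}.
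Magnitude homology enters in Section~\ref{sec:mheq}, and minimal retracts are
the subject of Section~\ref{sec:min}. The main theorem is assembled in
Section~\ref{sec:main}, where we also test its hypotheses.

\section{Curvature and alignedness}
\label{sec:curv}

All \demph{maps} between metric spaces, retractions included, are
$1$-Lipschitz. For points $a, b$ of a metric space $X$, put
\[
[a,b] = \{x \in X : d(a,x) + d(x,b) = d(a,b)\},
\qquad
(a,b) = [a,b] \setminus \{a,b\}.
\]
A subset $A$ is \demph{convex in $X$} if $a, b \in A$ implies
$[a,b] \sub A$. Following~\cite{DL}, we call $X$ \demph{aligned} if
\[
[x_0,x_n] = [x_0,x_1] \cup \cdots \cup [x_{n-1},x_n]
\]
for all $x_0, \ldots, x_n$ such that $x_i \in (x_{i-1},x_{i+1})$ for
$0 < i < n$. Alignedness passes to subspaces. In an aligned space,
$d(a,-) \colon [a,b] \to \R$ preserves distances (Lemma~2.9 of~\cite{DL}).

Our reference for $\CAT(\kappa)$ spaces is~\cite{BH}; they need not be
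complete. Put $D_\kappa = \pi/\sqrt{\kappa}$ for $\kappa > 0$, and
$D_0 = \infty$. In a $\CAT(\kappa)$ space, points less than $D_\kappa$ apart
are joined by a unique geodesic, local geodesics of length at most $D_\kappa$
are geodesics, and balls of radius less than $D_\kappa/2$ are convex
(Proposition~II.1.4 of~\cite{BH}).

\begin{definition}
A \demph{Hadamard set} is a complete metric space isometric to a subspace of
a $\CAT(0)$ space. A \demph{cap set} is a complete metric space isometric to
a subspace of a closed ball of radius less than $D_\kappa/2$ in a
$\CAT(\kappa)$ space, for some $\kappa > 0$. A space of either kind is
\demph{admissible}.
\end{definition}

The following is a variant of Asao's lower bound on the length of
4-cuts~\cite{Asao}.

\begin{lemma}
\label{lem:aligned}
A $\CAT(\kappa)$ space in which all distances are less than $D_\kappa$ is
aligned. Hence every admissible space is aligned.
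\end{lemma}

\begin{proof}
Geodesics are unique, so $[a,b]$ is the geodesic segment from $a$ to $b$.
Given $x_0, \ldots, x_n$ as in the definition, the concatenation of the
segments $[x_{i-1},x_i]$ is a local geodesic. It is shorter than $D_\kappa$,
since otherwise its initial part of length $D_\kappa$ would be a geodesic.
So it is the segment $[x_0,x_n]$. For cap sets, apply this to the ball.
\end{proof}

In a $\CAT(0)$ space, let $\gamma_{ab} \colon [0,1] \to [a,b]$ be the constant
speed geodesic from $a$ to $b$. We use three standard inequalities
(see~\cite{Sturm}, for example):
\begin{align}
d(\gamma_{ab}(s), \gamma_{a'b'}(s)) &\leq (1-s)\,d(a,a') + s\,d(b,b'),
\label{eq:conv} \\
d(x, \gamma_{ab}(s))^2 &\leq (1-s)\,d(x,a)^2 + s\,d(x,b)^2 - s(1-s)\,d(a,b)^2,
\label{eq:cn} \\
d(a,b')^2 + d(a',b)^2 &\leq d(a,b)^2 + d(a',b')^2 + 2\,d(a,a')\,d(b,b').
\label{eq:quad}
\end{align}
To obtain the third, put $m = \gamma_{ab'}(s)$, apply~\eqref{eq:cn} to both
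terms on the right of $d(a',b)^2 \leq d(a',m)^2/s + d(b,m)^2/(1-s)$, and
optimise over $s$.

The \demph{cone} $\widehat{L}$ on a metric space $(L,d_L)$ consists of formal
multiples $rx$, where $r \geq 0$ and $x \in L$, with all the points $0x$
identified to an apex $0$. Its metric is given by
\[
d(rx, r'x')^2 = r^2 + r'^2 - 2rr' \cos \min\{\pi, d_L(x,x')\},
\]
and we write $|rx| = r$. If $L$ is complete then so is $\widehat{L}$. If $L$
is $\CAT(1)$ then $\widehat{L}$ is $\CAT(0)$, by Berestovskii's theorem
(Theorem~II.3.14 of~\cite{BH}).

\section{Inner boundaries and cores}
\label{sec:core}

Distinct points $a, b$ of a metric space $X$ are \demph{adjacent} if $(a,b)$
is empty. The points belonging to some adjacent pair form the \demph{inner
boundary} $\rho X$.

\begin{definition}
A subset of $X$ is \demph{full} if it is closed, is convex in $X$, and
contains $\rho X$. The \demph{core} of $X$, written as $\core(X)$, is the
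intersection of all the full subsets.
\end{definition}

The core is itself full, and is empty if and only if $\rho X$ is. Two points
of a convex subset are adjacent in that subset if and only if they are
adjacent in $X$. It follows that $\rho(\core(X)) = \rho X$ and
$\core(\core(X)) = \core(X)$.

\begin{lemma}
\label{lem:rigid}
Let $X$ and $Y$ be aligned spaces.
\begin{enumerate}
\item \label{r:fix}
A map $e \colon X \to X$ that fixes $\rho X$ pointwise also fixes $\core(X)$
pointwise.

\item \label{r:into}
If $f \colon X \to Y$ preserves distances on $\core(X)$ and
$f(\rho X) \sub \core(Y)$, then $f(\core(X)) \sub \core(Y)$.

\item \label{r:inv}
If maps $f \colon X \to Y$ and $g \colon Y \to X$ restrict to inverse
bijections between $\rho X$ and $\rho Y$, then they restrict to inverse
isometries between $\core(X)$ and $\core(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{r:fix}), suppose that $e$ fixes $a$ and $b$, and let
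$x \in [a,b]$. We have $d(a,e(x)) \leq d(a,x)$ and $d(e(x),b) \leq d(x,b)$,
and the triangle inequality forces equality in both. So $e(x)$ and $x$ are
points of $[a,b]$ equally far from $a$, and hence coincide. The fixed set of
$e$ is therefore full.

For~(\ref{r:into}), note that $f[a,b] \sub [f(a),f(b)]$ for
$a, b \in \core(X)$. Hence $\core(X) \cap f^{-1}(\core(Y))$ is full.

For~(\ref{r:inv}), the composites $gf$ and $fg$ fix the respective cores
pointwise, by~(\ref{r:fix}). So $f$ and $g$ preserve distances on the cores,
and~(\ref{r:into}) applies to each.
\end{proof}

Next is a special case of Lemma~4.7 of~\cite{DL}. It says that a geodesic can
leave $X$ only through the inner boundary.

\begin{lemma}
\label{lem:gap}
Let $X$ be a closed subset of a $\CAT(0)$ space, let $a, b \in X$, and let
$s \in [0,1]$. If $\gamma_{ab}(t) \notin \rho X$ for all $t < s$, then
$\gamma_{ab}(s) \in X$.
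\end{lemma}

\begin{proof}
If not, $s$ lies in a component $(\alpha,\beta)$ of the open set
$\{t : \gamma_{ab}(t) \notin X\}$. Then $\gamma_{ab}(\alpha)$ and
$\gamma_{ab}(\beta)$ are adjacent in $X$, although $\alpha < s$.
\end{proof}

\section{Metric projection}
\label{sec:proj}

In this section, $X$ is a complete subspace of a $\CAT(0)$ space $E$, and $F$
is a nonempty full subset of $X$. A segment of $E$ joining two points of $F$
may lie almost entirely outside $X$. Even so, we will see that from the
viewpoint of a point of $X$, the set $F$ behaves as if it contained all such
segments.

\begin{lemma}
\label{lem:miss}
Let $U$ be an open convex subset of $E$ disjoint from $F$. Let $x \in X$ and
$p \in F$, and suppose that $\gamma_{xp}(t) \in U$ for all $t < 1$. Then for
every $q \in F$, the geodesic $\gamma_{pq}$ does not meet $U$.
\end{lemma}

\begin{proof}
Put $x_t = \gamma_{xp}(t)$. Since $U$ is disjoint from $\rho X$,
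Lemma~\ref{lem:gap} gives $x_t \in X$ for all $t$.

Suppose that $w = \gamma_{pq}(s)$ lies in $U$, and put
$w_t = \gamma_{x_t q}(s)$. By~\eqref{eq:conv}, $w_t \to w$ as $t \to 1$. So
for $t < 1$ close to $1$, both $x_t$ and $w_t$ lie in $U$, as does the segment
between them. Lemma~\ref{lem:gap}, applied to $x_t$ and $q$, gives
$w_t \in X$. Hence $w \in X$. As $w$ is between $p$ and $q$, and $F$ is convex
in $X$, we get $w \in F$. This contradicts $w \in U$.
\end{proof}

Since $F$ need not be locally compact, the existence of nearest points is not
obvious. We use Ekeland's principle~\cite{Ekeland}: if $\phi$ is a continuous
function, bounded below, on a nonempty complete metric space, then for each
$\eps > 0$ there is a point $p$ such that $\phi(p) \leq \inf\phi + \eps$ and
$\phi(p) \leq \phi(z) + \eps\,d(z,p)$ for all $z$.

\begin{theorem}
\label{thm:proj}
Every $x \in X$ has a unique nearest point $P(x)$ in $F$. The segment from
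$x$ to $P(x)$ lies in $X$, and
\begin{equation}
\label{eq:pyth}
d(x,q)^2 \geq d(x,P(x))^2 + d(P(x),q)^2
\qquad (q \in F).
\end{equation}
Moreover, $P \colon X \to F$ is a retraction.
\end{theorem}

\begin{proof}
Put $r = d(x,F)$. The claims about $x$ are trivial if $r = 0$, so assume that
$r > 0$. For $0 < \eps < r/(r+1)$, Ekeland's principle provides
$p_\eps \in F$ such that $d(x,p_\eps) \leq r + \eps$ and the set
\[
U_\eps = \{z \in E : d(x,z) + \eps\,d(z,p_\eps) < d(x,p_\eps)\}
\]
is disjoint from $F$. This set is open, is convex by~\eqref{eq:conv}, and
contains $\gamma_{xp_\eps}(t)$ for all $t < 1$.

Let $0 < \eps' \leq \eps$, and let $m$ be the midpoint of $p_\eps$ and
$p_{\eps'}$. Then $d(m,p_\eps) \leq r+1$. By Lemma~\ref{lem:miss},
$m \notin U_\eps$, so $d(x,m) \geq r - \eps(r+1) > 0$. Now~\eqref{eq:cn} gives
\[
\tfrac14\,d(p_\eps,p_{\eps'})^2 \leq (r+\eps)^2 - \bigl(r - \eps(r+1)\bigr)^2.
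\]
The right-hand side tends to $0$ with $\eps$. Since $F$ is complete, $p_\eps$
converges to some $p \in F$, and $d(x,p) = r$. The segment from $x$ to $p$
lies in $X$ by Lemma~\ref{lem:gap}.

Let $q \in F$. Applying Lemma~\ref{lem:miss} to the open ball of radius $r$
about $x$, and then using~\eqref{eq:cn}, we find that
\[
r^2 \leq d(x,\gamma_{pq}(s))^2
\leq (1-s)r^2 + s\,d(x,q)^2 - s(1-s)\,d(p,q)^2 .
\]
Subtracting $r^2$, dividing by $s$ and letting $s \to 0$ gives
$d(x,q)^2 \geq r^2 + d(p,q)^2$. This proves uniqueness and~\eqref{eq:pyth}.

Finally, let $x, x' \in X$, with nearest points $p, p'$. By~\eqref{eq:pyth}
and~\eqref{eq:quad},
\[
2\,d(p,p')^2
\leq d(x,p')^2 + d(x',p)^2 - d(x,p)^2 - d(x',p')^2
\leq 2\,d(x,x')\,d(p,p').
\]
Hence $d(p,p') \leq d(x,x')$.
\end{proof}

We can now reconcile the two definitions of core.

\begin{corollary}
\label{cor:hilbert}
If $X$ is a closed subset of a real Hilbert space, then
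$\core(X) = X \cap \cconv(\rho X)$, where $\cconv$ denotes the usual closed
convex hull.
\end{corollary}

\begin{proof}
We may assume that $\rho X$ is nonempty. The right-hand side is full, so it
contains the core. Conversely, let $x \in X \setminus \core(X)$, and let $p$
be its nearest point in the core. By~\eqref{eq:pyth}, the closed half-space
$\{q : \langle x-p, q-p \rangle \leq 0\}$ contains $\rho X$. It does not
contain $x$, so $x \notin \cconv(\rho X)$.
\end{proof}

\begin{example}
\label{eg:cone}
The corollary fails in general $\CAT(0)$ spaces. Let $L$ be the complete
binary tree of depth three, with root $v$ and all edges of length $\pi/3$.
Let $E = \widehat{L}$, and put
\[
F = \{0\} \cup \{1u : u \text{ is a leaf}\},
\qquad
X = F \cup \{tv : 0 \leq t \leq 1/8\}.
\]
Each leaf is at distance $\pi$ from $v$ in $L$, so the segment from $tv$ to
$1u$ passes through $0$. It follows that $\rho X = \core(X) = F$.

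On the other hand, if $w$ and $w'$ are the children of a vertex $y$, then the
midpoint of $rw$ and $rw'$ is $(r/2)y$. So the convex hull of $\rho X$ in $E$
contains $(1/8)v$, and therefore all of $X$. Thus the Euclidean formula
assigns to $X$ and $F$ the non-isometric spaces $X$ and $F$, although they
are magnitude homology equivalent by Theorem~\ref{thm:equiv} below.
\end{example}

For positive curvature we will need one more property of $F$. Write
$\delta(x) = d(x,F)$.

\begin{proposition}
\label{prop:convex}
If $x$, $y$ and $\gamma_{xy}(s)$ all belong to $X$, then
\[
\delta(\gamma_{xy}(s)) \leq (1-s)\,\delta(x) + s\,\delta(y).
\]
\end{proposition}

\begin{proof}
Write $\gamma = \gamma_{xy}$ and $\lambda(s) = (1-s)\delta(x) + s\delta(y)$.
The set
\[
S = \{s \in [0,1] : \gamma(s) \in X \text{ and }
\delta(\gamma(s)) \leq \lambda(s)\}
\]
is closed, and contains $0$, $1$ and every $s$ with $\gamma(s) \in F$. Suppose
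that $\gamma(s_0) \in X$ but $s_0 \notin S$, and let $(\alpha,\beta)$ be the
component of $s_0$ in the complement of $S$. On $(\alpha,\beta)$, the path
$\gamma$ avoids $F$. So Lemma~\ref{lem:gap}, applied in both directions from
$\gamma(s_0)$, shows that $\gamma[\alpha,\beta] \sub X$. Hence
$\delta\gamma > \lambda$ on $(\alpha,\beta)$, with equality at the endpoints
by continuity.

Replacing $x$ and $y$ by $\gamma(\alpha)$ and $\gamma(\beta)$, we may
therefore assume that $\gamma$ lies in $X$ and that
$\delta(\gamma(s)) > \lambda(s)$ for $0 < s < 1$. As $F$ is convex in $X$, it
cannot contain both $x$ and $y$; say $x \notin F$.

Put $x_t = \gamma_{xP(x)}(t)$ and $y_t = \gamma_{yP(y)}(t)$. These points are
in $X$, by Theorem~\ref{thm:proj}. For $0 < s < 1$ and $0 \leq t \leq 1$,
inequality~\eqref{eq:conv} gives
\[
d(\gamma(s), \gamma_{x_t y_t}(s)) \leq t\lambda(s) < \delta(\gamma(s)),
\]
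so $\gamma_{x_t y_t}(s) \notin F$. For $t < 1$ we also have $x_t \notin F$, so
$\gamma_{x_t y_t}(1/2) \in X$ by Lemma~\ref{lem:gap}. Letting $t \to 1$, we
find that the midpoint of $P(x)$ and $P(y)$ is in $X$, hence in $F$. But we
have just shown that $\gamma_{x_1 y_1}(1/2) \notin F$.
\end{proof}

\section{Retractions in positive curvature}
\label{sec:pos}

On a sphere, projection to a convex set can increase distances, so a
different construction is required.

\begin{theorem}
\label{thm:cap}
Every nonempty full subset of a cap set is a retract of it.
\end{theorem}

The plan is to pass to the cone, where Theorem~\ref{thm:proj} is available. A
single projection there pulls points towards the apex. Instead, we project
many times, onto a slowly shrinking family of full subsets, and the total
pull vanishes in the limit. This is the catching-up scheme from Moreau's
theory of moving convex sets in Hilbert space~\cite{Moreau}. Cones and
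time-dependent flows are also used for convex sets in~\cite{LP}, and our
family is in the spirit of Kendall's convex functions on the
hemisphere~\cite{Kendall}.

After rescaling, we may suppose that $X$ is a complete subspace of a closed
ball $B$, of centre $o$ and radius $R < \pi/2$, in a $\CAT(1)$ space. Let $F$
be a nonempty full subset of $X$. We work in the $\CAT(0)$ space
$\widehat{B}$, with metric $d$, and identify $x \in B$ with $1x$. On $B$, we
have $d = 2\sin(d_B/2)$. So a function $X \to F$ is $1$-Lipschitz for $d$ if
and only if it is $1$-Lipschitz for $d_B$.

\begin{lemma}
\label{lem:cone}
The set $\widehat{F}$ is full in the Hadamard set $\widehat{X}$.
\end{lemma}

\begin{proof}
It is complete, hence closed. Let $u, v \in \widehat{X}$. If they lie on a
common ray from the apex, then the segment between them is part of that ray.
In this case $u$ and $v$ are not adjacent, and the segment lies in
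$\widehat{F}$ if they both do.

Otherwise, $u = rx$ and $v = r'y$ with $r, r' > 0$ and $x \neq y$. The cone on
the segment of $B$ from $x$ to $y$ is a planar sector of angle less than
$\pi$. So the segment from $u$ to $v$ avoids the apex, and radial projection
maps it bijectively onto the segment from $x$ to $y$. A point of it is in
$\widehat{X}$ or $\widehat{F}$ exactly when its projection is in $X$ or $F$,
respectively. Hence $\widehat{F}$ is convex in $\widehat{X}$. And if $u$ and
$v$ are adjacent then so are $x$ and $y$, giving $u \in \widehat{F}$.
\end{proof}

Put $c = \cos R > 0$, and define two positively homogeneous functions on
$\widehat{B}$ by
\[
\delta(u) = d(u,\widehat{F}),
\qquad
h(rx) = r\cos d_B(x,o).
\]
Then $\delta(u) \leq |u|$ and $c|u| \leq h(u) \leq |u|$. The function $h$ is
concave along geodesics, by~\eqref{eq:conv} and the formula
$h(u) = \lim_{r \to \infty} (r - d(u,ro))$. Put $T = 2/c^2$ and
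\[
K_t = \bigl\{u \in \widehat{X} : \delta(u) \leq \tfrac{ct}{2}\,h(u)\bigr\}
\qquad (0 \leq t \leq T).
\]
These sets increase from $K_0 = \widehat{F}$ to $K_T = \widehat{X}$. Each is
closed under scaling, and is full in $\widehat{X}$ by Lemma~\ref{lem:cone} and
Proposition~\ref{prop:convex}.

\begin{lemma}
\label{lem:slow}
If $0 \leq t \leq t' \leq T$ and $u \in K_{t'}$ with $|u| \leq 1$, then
$d(u,K_t) \leq t' - t$.
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $|u| = 1$, and also that $u \notin K_t$.
Put $a = ct/2$ and $\eta = \delta(u) - ah(u)$. Then
$0 < \eta \leq c(t'-t)/2$.

Write the point of $\widehat{F}$ nearest to $u$ as $ry_0$, with $y_0 \in F$.
Then $|1-r| \leq \delta(u)$, so $d(u,y_0) \leq 2\delta(u)$. Let $y$ be the
first point of $\widehat{F}$ on the segment from $u$ to $y_0$. We have
$d(u,y) \leq 2\delta(u)$, and $h(y) \geq c$ by concavity. The segment from $u$
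to $y$ lies in $\widehat{X}$, by Lemma~\ref{lem:gap}.

On this segment, $\delta - ah$ is convex by Proposition~\ref{prop:convex}. Its
value is $\eta$ at $u$, and at most $-ac$ at $y$. Hence
$\gamma_{uy}(s) \in K_t$ for $s = \eta/(\eta + ac)$. Since $c \leq 1$ and
$h(u) \leq 1$, we have $\eta + ac \geq c(\eta + ah(u)) = c\,\delta(u)$.
Therefore
\[
d(u,K_t) \leq s\,d(u,y)
\leq \frac{\eta}{c\,\delta(u)} \cdot 2\delta(u)
\leq t' - t.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Let $P_t \colon \widehat{X} \to K_t$ be the retraction of
Theorem~\ref{thm:proj}. Since $K_t$ is closed under scaling, $P_t u$ is the
point nearest to $u$ on its own ray. By the formula for the metric of the
cone,
\begin{equation}
\label{eq:norm}
|P_t u|^2 = |u|^2 - d(u,P_t u)^2.
\end{equation}
For $n \geq 1$, put $\eps = T/n$ and
\[
Q_n = P_0 P_\eps P_{2\eps} \cdots P_{(n-1)\eps}
\colon \widehat{X} \to \widehat{F}.
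\]
This is a retraction. Let $x \in X$. By~\eqref{eq:norm} and
Lemma~\ref{lem:slow}, the successive images of $x$ under the $n$ factors have
norm at most $1$, and each is within $\eps$ of the one before. Hence
\begin{equation}
\label{eq:unit}
1 - T^2/n \leq |Q_n x|^2 \leq 1.
\end{equation}

Next we compare $Q_n$ with $Q_{2n}$. Let $t = j\eps$ with $0 \leq j < n$, and
let $u, v \in K_{t+\eps}$ have norm at most $1$. Put $u' = P_{t+\eps/2}u$ and
$v' = P_{t+\eps/2}v$. Then $d(u,u')$ and $d(v,v')$ are at most $\eps/2$, and
$d(u',v') \leq d(u',v)$ by~\eqref{eq:pyth}. Inequality~\eqref{eq:quad} gives
\[
d(u,v')^2 + d(u',v)^2 \leq d(u,v)^2 + d(u',v')^2 + \eps^2/2,
\]
and so
\[
d(P_t u, P_t P_{t+\eps/2}v)^2 \leq d(u,v')^2 \leq d(u,v)^2 + \eps^2/2.
\]
Starting from $u = v = x$ and applying this for $j = n-1, \ldots, 0$, we
obtain $d(Q_n x, Q_{2n}x)^2 \leq T^2/(2n)$.

The sequence $(Q_{2^k}x)_k$ is therefore Cauchy. Its limit $Qx$ lies in
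$\widehat{F}$ and has norm $1$ by~\eqref{eq:unit}, so it lies in $F$. As a
pointwise limit of maps fixing $F$, the function $Q \colon X \to F$ is a
retraction.
\end{proof}

\section{Magnitude homology equivalence}
\label{sec:mheq}

We recall the definitions from~\cite{LS} and~\cite{DL}. A \demph{proper
chain} of degree $n$ in $X$ is a tuple $\bx = (x_0, \ldots, x_n)$ whose
consecutive entries differ. Its length is $\sum_i d(x_{i-1},x_i)$. The proper
chains of degree $n$ and length $\ell$ freely generate an abelian group
$C_{n,\ell}(X)$. The differential is $\sum_{0<i<n} (-1)^i \partial^i$, where
$\partial^i$ deletes $x_i$ if $x_i \in [x_{i-1},x_{i+1}]$ and is zero
otherwise. The homology groups are denoted by $H_{n,\ell}(X)$, and we write
$H_n(X) = \bigoplus_\ell H_{n,\ell}(X)$.

A map $f$ induces a chain map $f_\#$, which sends $\bx$ to $f(\bx)$ if this
has the same length as $\bx$, and to $0$ if not. We write $f_*$ for the effect
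on homology. Spaces $X$ and $Y$ are \demph{magnitude homology equivalent}, or
just \demph{equivalent}, if there are maps $f \colon X \to Y$ and
$g \colon Y \to X$ such that $f_*$ and $g_*$ are inverse on $H_n$ for every
$n \geq 1$.

A proper chain is \demph{thin} if its consecutive entries are adjacent and
$x_i \notin [x_{i-1},x_{i+1}]$ for $0 < i < n$. We use two known theorems. The
first is Theorem~5.2 of~\cite{KY}, in the form given as Theorem~7.2
of~\cite{DL}.

\begin{theorem}[Kaneta and Yoshinaga]
\label{thm:ky}
For an aligned space $X$, the classes of the thin chains of degree $n$ form a
basis of $H_n(X)$. A map $f$ of aligned spaces sends the class of a thin chain
$\bx$ to the class of $f(\bx)$ if this is thin and of the same length, and to
$0$ otherwise.
\end{theorem}

The second combines Theorem~7.10 and Proposition~8.5 of~\cite{DL}.

\begin{theorem}[Do\~na Mateo and Leinster]
\label{thm:dl}
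For maps $f \colon X \to Y$ and $g \colon Y \to X$ of aligned spaces, these
conditions are equivalent: $f_*$ and $g_*$ are inverse on $H_n$ for every
$n \geq 1$; they are inverse on $H_n$ for some $n \geq 1$; $f$ and $g$
restrict to inverse isometries between $\rho X$ and $\rho Y$. Furthermore, an
aligned space is equivalent to any retract of it that contains its inner
boundary.
\end{theorem}

Our retractions now yield the following.

\begin{theorem}
\label{thm:equiv}
An aligned space $X$ with $\rho X \neq \varnothing$ is equivalent to its core
if and only if the core is a retract of $X$. This is always the case when $X$
is admissible.
\end{theorem}

\begin{proof}
`If' is part of Theorem~\ref{thm:dl}. Conversely, let
$f \colon X \to \core(X)$ be one half of an equivalence. By
Theorem~\ref{thm:dl} and Lemma~\ref{lem:rigid}(\ref{r:inv}), $f$ restricts to
an isometry $f_0$ of $\core(X)$ onto $\core(\core(X)) = \core(X)$. Then
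$f_0^{-1}f$ is a retraction. The last statement follows from
Theorems~\ref{thm:proj} and~\ref{thm:cap}.
\end{proof}

Under a compactness hypothesis, maps in the two directions can be compared
without assuming any relation between them. We use the classical fact that a
function from a compact metric space to itself that does not decrease
distances is a surjective isometry (Theorems~1.6.14 and~1.6.15
of~\cite{BBI}).

\begin{proposition}
\label{prop:surj}
Let $f \colon X \to Y$ and $g \colon Y \to X$ be maps of admissible spaces,
with $\rho X$ totally bounded. Suppose that $f_*$ is surjective on $H_m$ and
$g_*$ is surjective on $H_n$, for some $m, n \geq 1$. Then $f$ restricts to an
isometry of $\core(X)$ onto $\core(Y)$.
\end{proposition}

\begin{proof}
For adjacent points $y, y' \in Y$, the alternating chain $(y,y',y,\ldots)$ of
degree $m$ is thin. By Theorem~\ref{thm:ky} and surjectivity, it is the image
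of a thin chain in $X$. Hence $\rho Y \sub f(\rho X)$, and likewise
$\rho X \sub g(\rho Y)$. In particular, if either core is empty then both are,
so we assume that neither is.

Let $K$ and $L$ be the closures of $\rho X$ and $\rho Y$. Then $K$ is compact
and $L \sub f(K)$, so $L$ is compact and $K \sub g(L)$. Choose functions
$\alpha \colon L \to K$ and $\beta \colon K \to L$ with $f\alpha = 1_L$ and
$g\beta = 1_K$. Neither decreases distances. So $\alpha\beta$ and
$\beta\alpha$ are surjective isometries, and hence so are $\alpha$ and
$\beta$. Thus $f$ and $g$ restrict to surjective isometries between $K$ and
$L$.

Put $e = gf$. The isometry group of $K$ is compact, so there are integers
$n_k \geq 1$ such that $e^{n_k}(x) \to x$ for all $x \in K$. Since
$(fg)^{n_k}f = fe^{n_k}$, we also have $(fg)^{n_k}(y) \to y$ for all
$y \in L$.

We claim that $Z = \{x \in X : e^{n_k}(x) \to x\}$ is full. It contains
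$\rho X$, and it is closed since the maps $e^{n_k}$ are $1$-Lipschitz. Let
$a, b \in Z$ and $z \in [a,b]$, and put $z_k = e^{n_k}(z)$. Then
\[
\limsup d(a,z_k) \leq d(a,z),
\qquad
\limsup d(z_k,b) \leq d(z,b).
\]
By the triangle inequality, both sequences of distances converge to these
bounds. Now work in the ambient $\CAT(\kappa)$ space, where $\kappa \geq 0$
and $d(a,b) < D_\kappa$. For large $k$, take comparison triangles for
$(a,b,z_k)$ on a fixed base in the model surface. Their third vertices
$\bar{z}_k$ converge to the point $\bar{z}$ of the base corresponding to $z$.
So $d(z_k,z) \leq d(\bar{z}_k,\bar{z}) \to 0$, proving the claim.

It follows that for $x, x' \in \core(X)$,
\[
d(x,x') = \lim d(e^{n_k}(x), e^{n_k}(x')) \leq d(f(x),f(x')).
\]
So $f$ preserves distances on $\core(X)$. As $f(\rho X) \sub L$,
Lemma~\ref{lem:rigid}(\ref{r:into}) shows that $f(\core(X)) \sub \core(Y)$.
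The same arguments apply with the roles of $X$ and $Y$ exchanged. Each
$y \in \core(Y)$ is therefore the limit of the points $(fg)^{n_k}(y)$ of
$f(\core(X))$. This set is complete, so it contains $y$.
\end{proof}

\section{Minimal retracts}
\label{sec:min}

The proof of the main theorem does not depend on this section, in which we
drop all curvature bounds and allow geodesics to be non-unique. Call
$y, z \in (a,b)$ \demph{comparable} if $d(y,z) = |d(a,y) - d(a,z)|$.

\begin{definition}
A metric space is \demph{stranded} if comparability is an equivalence
relation on every interval $(a,b)$. The equivalence classes are called
\demph{strands}, and the pair $(a,b)$ is \demph{split} if it has more than
one.
\end{definition}

This adapts Gomi's non-branching condition~\cite{Gomi} to spaces that need not
be geodesic.

\begin{examples}
\begin{enumerate}
\item
Aligned spaces are stranded, with no split pairs. These include the strictly
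convex normed spaces, whose intervals are straight segments.

\item
Complete connected Riemannian manifolds are stranded. Indeed, minimising paths
have no corners, so each point of $(a,b)$ lies on just one minimising geodesic
from $a$ to $b$. Two points are comparable exactly when they lie on the same
one.

\item
Any subspace of a stranded space is stranded.
\end{enumerate}
\end{examples}

Let $M(X)$ be the monoid of maps $X \to X$ that induce the identity on
$H_n(X)$ for all $n \geq 1$. Let $\sigma X$ be the set of points fixed by every
element of $M(X)$. Our first aim is to show that, for stranded spaces,
$\sigma X$ determines $M(X)$. The next lemma uses the description of second
homology by components of intervals, as in~\cite{KY,Asao,Gomi}.

\begin{lemma}
\label{lem:split}
If $(a,b)$ is a split pair in a stranded space $X$, then $H_2(X) \neq 0$ and
$[a,b] \sub \sigma X$.
\end{lemma}

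\begin{proof}
Put $\ell = d(a,b)$. Let $y$ be a point of a strand $S$, and $y'$ a point of
another strand. Define $\chi \colon C_{2,\ell}(X) \to \Z$ to be $1$ on the
chains $(a,w,b)$ with $w \in S$, and $0$ on all other generators. The
differential preserves the endpoints of chains. In a chain $(a,w,w',b)$ of
length $\ell$, the points $w$ and $w'$ are comparable, and the boundary is
$(a,w,b) - (a,w',b)$. So $\chi$ vanishes on boundaries. It takes the value $1$
on the cycle $z = (a,y,b) - (a,y',b)$, so $H_2(X) \neq 0$.

Now let $e \in M(X)$. Then $\chi(e_\# z) = 1$, which forces
$\chi(e_\#(a,y,b)) = 1$. Hence $e$ fixes $a$ and $b$, and $e(y)$ is a point of
$S$ with $d(a,e(y)) = d(a,y)$. By comparability, $e(y) = y$.
\end{proof}

\begin{proposition}
\label{prop:support}
In a stranded space $X$, every homology class of positive degree is
represented by a combination of chains with entries in $\sigma X$. Hence
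$M(X)$ consists of all the maps $X \to X$ that fix $\sigma X$ pointwise.
\end{proposition}

\begin{proof}
We decompose the chain complex, much as Kaneta and Yoshinaga do by
frames~\cite{KY}. Let $W$ be the union of the intervals $[a,b]$ over all split
pairs; by Lemma~\ref{lem:split}, $W \sub \sigma X$. For a proper chain $\bx$
of degree $n \geq 1$, let $t_i$ be the length of $(x_0, \ldots, x_i)$, and
define the \demph{trace} of $\bx$ to be
\[
\bigl\{ (t_{i-1} + d(x_{i-1},y),\ y) :
1 \leq i \leq n,\ y \in [x_{i-1},x_i] \setminus W \bigr\}.
\]

Suppose that $x_i \in (x_{i-1},x_{i+1})$. Then
$[x_{i-1},x_i] \cup [x_i,x_{i+1}] \sub [x_{i-1},x_{i+1}]$. If
$(x_{i-1},x_{i+1})$ is not split then equality holds, and if it is split then
all three intervals lie in $W$. In both cases, deleting $x_i$ leaves the trace
unchanged. So for each $\ell > 0$, the complex $C_{*,\ell}(X)$ is the direct
sum of the subcomplexes $C^\tau$ spanned by the chains with a given trace
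$\tau$.

It suffices to show that if $C^\tau$ has nonzero homology, then
$y \in \sigma X$ for every $(t,y) \in \tau$. For then all entries of all chains
with trace $\tau$ are in $\sigma X$.

Let $z \in C^\tau$ be a cycle that is not a boundary, and let $e \in M(X)$.
Since $e_\# z$ is homologous to $z$, its component in $C^\tau$ is nonzero. So
there is a chain $\bx$ such that $\bx$ and $e(\bx)$ both have length $\ell$ and
trace $\tau$. In particular, $e$ preserves each distance $d(x_{i-1},x_i)$, and
the two chains have the same numbers $t_i$.

Let $(t,y) \in \tau$, and choose $i$ with $t_{i-1} \leq t \leq t_i$. Then $y$
lies in $[x_{i-1},x_i]$, at distance $t - t_{i-1}$ from $x_{i-1}$. It also lies
in $[e(x_{i-1}),e(x_i)]$, at the same distance from $e(x_{i-1})$. The first
statement implies that the second holds for $e(y)$ too. Since $y \notin W$, the
pair $(e(x_{i-1}),e(x_i))$ is not split, and so $e(y) = y$.
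\end{proof}

\begin{definition}
A metric space $A$ is \demph{minimal} if every element of $M(A)$ is a
surjective isometry.
\end{definition}

For instance, the core of an aligned space is minimal, by
Theorem~\ref{thm:dl} and Lemma~\ref{lem:rigid}(\ref{r:fix}). The next theorem
is analogous to the existence and uniqueness of the core of a finite
graph~\cite{HN}. The idea of minimising within a compact monoid of
$1$-Lipschitz maps goes back at least to Bruck~\cite{Bruck}. Recall that a
space is \demph{proper} if its closed balls are compact.

\begin{theorem}
\label{thm:minimal}
Every nonempty proper stranded space $X$ is equivalent to a minimal space
$X_{\min}$ that is a retract of $X$. Two such spaces $X$ and $Y$ are
equivalent if and only if $X_{\min}$ and $Y_{\min}$ are isometric.
\end{theorem}

\begin{proof}
If $\sigma X$ is empty then $X$ has no homology in positive degree, by
Proposition~\ref{prop:support}, and we take $X_{\min}$ to be a point.
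Otherwise, fix $a \in \sigma X$. By Proposition~\ref{prop:support} and the
Arzel\`a--Ascoli theorem, every sequence in $M(X)$ has a subsequence converging
pointwise to an element of $M(X)$.

Choose a dense sequence $(x_i)$ in $X$ and weights $w_{ij} > 0$ such that
$\sum w_{ij}\,d(x_i,x_j) < \infty$. By dominated convergence, the quantity
$\sum w_{ij}\,d(e(x_i),e(x_j))$ attains its minimum at some $e \in M(X)$. Let
$A$ be the closure of $e(X)$, which contains $\sigma X$. For $k \in M(X)$,
replacing $e$ by $ke$ increases no term of the sum, so it leaves every term
unchanged. Hence every $k \in M(X)$ preserves distances on $A$.

A distance-preserving map $A \to A$ that fixes $a$ is surjective, since it
sends each of the compact balls about $a$ into itself. This applies to $e|_A$,
so $r = (e|_A)^{-1}e$ is a retraction of $X$ onto $A$. Write $\iota$ for the
inclusion. As $\iota r$ fixes $\sigma X$, it belongs to $M(X)$, and so $A$ is
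equivalent to $X$. If $k \in M(A)$ then $\iota k r \in M(X)$. So $k$ preserves
distances and fixes $a$, and is therefore surjective. Thus $A$ is minimal, and
we take $X_{\min} = A$.

Finally, if $f$ and $g$ form an equivalence between minimal spaces, then $gf$
and $fg$ are surjective isometries, and hence so is $f$. Since equivalence is
transitive, the second statement follows.
\end{proof}

\begin{example}
Let $X$ be a closed connected Riemannian manifold of positive dimension, let
$a \in X$, and let $b$ be a farthest point from $a$. If there were only one
minimising geodesic from $a$ to $b$, then by the first variation formula,
prolonging it would increase the distance from $a$. So $(a,b)$ is split. Hence
$\sigma X = X$, and $X$ is minimal. Two such manifolds are therefore equivalent
only if they are isometric, although both have empty core.
\end{example}

\section{The main theorem}
\label{sec:main}

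Recall that the admissible spaces are the complete subspaces of $\CAT(0)$
spaces, together with the complete subspaces of balls of radius less than
$\pi/(2\sqrt{\kappa})$ in $\CAT(\kappa)$ spaces.

\begin{theorem}
\label{thm:main}
For nonempty admissible spaces $X$ and $Y$, the following conditions are
equivalent:
\begin{enumerate}
\item \label{m:all}
$X$ is magnitude homology equivalent to $Y$;

\item \label{m:some}
some pair of maps $X \rightleftarrows Y$ induces inverse isomorphisms on $H_n$
for at least one $n \geq 1$;

\item \label{m:ib}
some pair of maps $X \rightleftarrows Y$ restricts to inverse isometries
between $\rho X$ and $\rho Y$;

\item \label{m:maps}
some pair of maps $X \rightleftarrows Y$ restricts to inverse isometries
between $\core(X)$ and $\core(Y)$;

\item \label{m:core}
$\core(X)$ is isometric to $\core(Y)$.
\end{enumerate}
If $\rho X$ is totally bounded, they are also equivalent to:
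\begin{enumerate}
\setcounter{enumi}{5}
\item \label{m:surj}
for some $m, n \geq 1$, there are a map $X \to Y$ that is surjective on $H_m$
and a map $Y \to X$ that is surjective on $H_n$.
\end{enumerate}
\end{theorem}

By Corollary~\ref{cor:hilbert}, Theorem~9.1 of~\cite{DL} is the equivalence of
(\ref{m:all})--(\ref{m:core}) for closed subsets of Euclidean spaces.

\begin{proof}
Both spaces are aligned, by Lemma~\ref{lem:aligned}. So
(\ref{m:all})--(\ref{m:ib}) are equivalent by Theorem~\ref{thm:dl}.
Lemma~\ref{lem:rigid}(\ref{r:inv}) shows that (\ref{m:ib})
implies~(\ref{m:maps}), which plainly implies~(\ref{m:core}).

Assume~(\ref{m:core}). If the cores are nonempty then each space is equivalent
to its core, by Theorem~\ref{thm:equiv}, and~(\ref{m:all}) follows. If they are
empty then so are the inner boundaries, and any pair of constant maps
satisfies~(\ref{m:ib}).

Lastly, (\ref{m:all}) implies~(\ref{m:surj}). When $\rho X$ is totally bounded,
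(\ref{m:surj}) implies~(\ref{m:core}) by Proposition~\ref{prop:surj}.
\end{proof}

We finish by testing the hypotheses. Any space has the same core as its own
core. So by Theorem~\ref{thm:equiv}, an aligned space whose core is nonempty
and not a retract gives a counterexample to
(\ref{m:core})$\implies$(\ref{m:all}).

\begin{proposition}
Let $V$ be a strictly convex real Banach space of dimension at least three.
Conditions~(\ref{m:all}) and~(\ref{m:core}) are equivalent for all nonempty
closed subsets of $V$ if and only if $V$ is a Hilbert space.
\end{proposition}

\begin{proof}
`If' is a case of Theorem~\ref{thm:main}. For the converse, the parallelogram
law allows us to assume that $\dim V = 3$. By Kakutani's
theorem~\cite{Kakutani}, it is enough to show that every two-dimensional
subspace $H$ is the image of a linear projection of norm $1$.

Write $H = \ker\phi$ for a linear functional $\phi$, and put
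$X = \{\phi \leq 0\} \cup \{\phi \geq 1\}$. The inner boundary and the core of
$X$ are both $\{\phi = 0\} \cup \{\phi = 1\}$. By hypothesis and
Theorem~\ref{thm:equiv}, there is a retraction $r$ of $X$ onto its core. By
connectedness, $r$ maps $\{\phi \leq 0\}$ into $H$.

We linearise $r$ by averaging, as in Lindenstrauss~\cite{Lind}. Fix $v$ with
$\phi(v) = -1$. For $h, k \in H$,
\[
\|r(v+h+k) - k\| = \|r(v+h+k) - r(k)\| \leq \|v+h\|.
\]
Choose a translation-invariant mean on the abelian group $H$, and let
$m \in H$ be the mean of the bounded function $k \mapsto r(v+k) - k$. The mean
of $k \mapsto r(v+h+k) - k$ is then $m + h$, so $\|m+h\| \leq \|v+h\|$ for all
$h \in H$. Hence the linear projection onto $H$ sending $v$ to $m$ has norm
$1$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item
The radius bound must be strict. The equator of the unit sphere, with its
geodesic metric, lies in a closed ball of radius $\pi/2$. Its core is empty,
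like that of a point. But it is not equivalent to a point, since its second
homology is nonzero by Lemma~\ref{lem:split}.

\item
Nor can the bound be raised if we restrict to aligned spaces. Let $\Delta$ be a
filled Euclidean equilateral triangle of side $3$. Let $J$ be the spherical
join of $\Delta$ with a point $o$, which is $\CAT(1)$ (Corollary~II.3.15
of~\cite{BH}). Its points are pairs $(\theta,a) \in [0,\pi/2] \times \Delta$,
with
\[
\cos d\bigl((\theta,a),(\theta',a')\bigr)
= \cos\theta\cos\theta' + \sin\theta\sin\theta'\cos d(a,a').
\]
So $J$ has diameter $3$, and contains $\Delta$ as the set of points at distance
$\pi/2$ from $o$.

Attach a segment of length $\eps < (\pi-3)/2$ at each vertex of $\Delta$. The
result is $\CAT(1)$ (Theorem~II.11.1 of~\cite{BH}) and has diameter less than
$\pi$, so it is aligned. Let $X$ consist of $J$ and the three free endpoints.
Then $X$ is compact and lies in a ball of radius $\pi/2 + \eps$. Its inner
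boundary consists of the vertices and the free endpoints, so its core consists
of $\Delta$ and the free endpoints.

A retraction onto the core would send $o$ to a point within $\pi/2$ of all
three vertices. There is no such point, as $\Delta$ has circumradius
$\sqrt{3} > \pi/2$.

\item
Completeness is needed, even in the plane. Let $X$ be the punctured open unit
disc together with the points $(\pm 1,0)$ and $(\pm 2,0)$. These four points
form $\rho X$, and the core is the part of $X$ on the horizontal axis. A
retraction would map the punctured disc, which is connected, onto a set meeting
two components of the core.

\item
Total boundedness is needed for condition~(\ref{m:surj}). For a sequence
$a = (a_i)_{i \in \Z}$ of positive reals, let $X_a \sub \R$ be a union of closed
intervals of lengths $a_i$, in order, separated by gaps of length $1$. It is its
own core, and each thin chain of positive degree goes back and forth across a
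single gap. If $a_i \geq b_i$ for all $i$, then shrinking the intervals gives a
map $X_a \to X_b$ that is an isomorphism on homology in every positive degree.
Take
\[
a = (\ldots,3,3,3,1,1,\ldots),
\qquad
b = (\ldots,3,3,2,1,1,\ldots).
\]
Since $a_i \geq b_i \geq a_{i+1}$, there are such maps in both directions. But
$X_a$ and $X_b$ are not isometric.

\item
We do not know whether Theorem~\ref{thm:minimal} holds for all proper metric
spaces. The problem posed in~\cite{DL} of describing quasi-isomorphism
geometrically also remains open. Condition~(\ref{m:surj}) settles it only for
spaces with totally bounded inner boundary that admit quasi-isomorphisms in both
directions.
\end{enumerate}
\end{remarks}

\end{document}
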